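# A short proof of local well-posedness for the active vector equations between 3D Euler and electron MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Jeong proved local well-posedness in $H^s(\mathbb R^3)$, $s>5/2$, and a blow-up criterion for active vector equations up to one order more singular than the Euler equations. We give a short, self-contained proof. The stretching term is treated as part of a symmetric hyperbolic operator, so one symmetrization in Fourier space replaces the commutator lemmas. The same estimate makes the Galerkin approximations converge in $C([0,T];H^s)$. The argument also gives continuous dependence on the data, and it proves their dissipative theorem with less regularity.

## 1. Results and background

We consider real vector fields on $\mathbb R^3$ solving

$$
\partial_tB+\nabla\times\big((\nabla\times\Gamma B)\times B\big)=0,\qquad \nabla\cdot B=0. \tag{1}
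$$

Here $\Gamma$ is the Fourier multiplier with real symbol $\gamma(|\xi|)$. Solutions are understood in the sense of distributions.

Throughout, $s>5/2$, $\langle\xi\rangle=1+|\xi|$ and $\Lambda=|D|$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The factor $(2\pi)^{-3}$ is included in the measure on frequency space. Put

$$
\|f\|_{H^s}=\|\langle D\rangle^sf\|,\qquad \|f\|_{\mathcal Y}=\int\langle\xi\rangle|\hat f(\xi)|\,d\xi .
$$

Since $\langle\xi\rangle^{1-s}\in L^2$, Cauchy–Schwarz gives $\|f\|_{\mathcal Y}\lesssim\|f\|_{H^s}$.

**Theorem A.** *Let $\gamma$ be differentiable on $(0,\infty)$, with*

$$
|\gamma(r)|+r|\gamma'(r)|\lesssim r^{-1}+r^{-2}. \tag{H}
$$

*(i) For each $M>0$ there is $T>0$ such that every divergence-free $B_0$ with $\|B_0\|_{H^s}\le M$ is the initial value of a unique solution $B\in C([0,T];H^s)$ of (1). The map $B_0\mapsto B$ is continuous in these norms.*

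*(ii) Let $B\in C([0,T_*);H^s)$ be a solution, with $T_*<\infty$. Then*

$$
\limsup_{t\to T_*}\|B(t)\|_{H^s}=\infty\quad\Longleftrightarrow\quad\int_0^{T_*}\|B\|_{\mathcal Y}\,dt=\infty ,
$$

*and $B$ can be continued past $T_*$ if and only if the integral is finite.*

**Theorem B.** *Let $\Gamma=\Lambda^{-a}$ with $0\le a<1$, and let $b>1-a$. Add $\Lambda^bB$ to the left side of the evolution equation in (1). Then (i) holds, and (ii) holds with $\|B\|_{\mathcal Y}$ replaced by $\|B\|_{\mathcal Y}^{\theta}$, where $\theta=b/(a+b-1)$.*

### Previous results

Existence, uniqueness and the criterion in Theorem A form the main theorem of Chae and Jeong [1]. Their hypotheses imply (H), and also require $\gamma$ to be decreasing and to satisfy a lower bound. They also obtain existence and uniqueness in Theorem B for $s>7/2-a$, writing out the a priori estimate.

To my knowledge, [1] contains the only earlier proof of this main theorem. The closest related results are these.

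- For $\Gamma=\Lambda^{-a}$ with $1<a<2$, Chae, Choi and Jeong [2] prove uniqueness of integrable Lipschitz solutions. They prove existence in that class for axisymmetric data without swirl.
- For $a=0$ and $b>1$, Chae, Wan and Wu [3] prove local well-posedness of the corresponding Hall-MHD system.
- Wu [4] treats the dissipative equation in the critical space $H^{7/2-a-b}$ when $|a|<1/2$ and $2-2a<b<5/2-a$, using Littlewood–Paley theory. In that range his data are rougher than ours.

### What is new

The main contribution is the proof. In [1], the $H^s$ energy is split into two principal terms and four remainders. These are handled by a commutator estimate for $\Gamma^{1/2}$, with separate high- and low-frequency forms, and a second commutator estimate for $\Lambda^s$. Existence uses mild solutions of a viscous equation and weak compactness. Time continuity needs a further argument, and the uniqueness estimate is sketched with references to other papers.

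Here the nonlinearity is never split, and no square root of $\Gamma$ is taken. One kernel, (9) below, gives both the a priori estimate and the cancellation needed for uniqueness. The solution is a strong limit of solutions of ODEs, so the viscous theory, the compactness argument and the separate proof of time continuity are not needed. Beyond calculus and basic properties of the Fourier transform, we use only Young's convolution inequality, Gronwall's lemma and Picard's ODE theorem.

The proof also gives slightly more than [1]: the weaker hypothesis (H), continuous dependence, and Theorem B for all $s>5/2$ with a continuation criterion.

The general techniques are known. Gaining a derivative by antisymmetry is the idea of [5] for generalized SQG, and it underlies [1, 2]. Energy estimates through symmetrized Fourier kernels appear, for example, in [6]. Fourier truncation with an $L^2$ Cauchy estimate is used as in [7]. Our weights $w_R$ are an explicit substitute for Tao's frequency envelopes; see [8, 9] for the principle that tame bounds and weak stability imply strong continuity.

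## 2. The estimates

Assume (H). Let $V=-\nabla\times\Gamma$ be the multiplier whose symbol is the matrix

$$
v(\xi)=-i\gamma(|\xi|)\,\xi\times(\cdot).
$$

It maps real fields to real divergence-free fields. The key fact is that **$v(\xi)$ is Hermitian**. Define

$$
A(f)g=(Vf\cdot\nabla)g-(f\cdot\nabla)Vg,\qquad N(f)=A(f)f .
$$

If $\nabla\cdot f=0$, then $N(f)=\nabla\times(f\times Vf)$. Thus $N(f)$ is divergence-free, and (1) reads $\partial_tB+N(B)=0$.

For $r,R\ge1$ put

$$
w_R(r)=r^s\min(1,r/R),\qquad W_R=w_R(\langle D\rangle).
$$

Then $\|W_1f\|=\|f\|_{H^s}$, while for large $R$ the quantity $\|W_Rf\|$ measures the high-frequency tail of $f$ in $H^s$.

**Proposition.** *For real $f,g\in H^s$, uniformly in $R\geq 1$,*

$$
\|A(f)g\|\lesssim\|f\|\,\|g\|_{H^s}, \tag{2}
$$

$$
|(N(f)-N(g),f-g)|\lesssim(\|f\|_{H^s}+\|g\|_{H^s})\,\|f-g\|^2, \tag{3}
$$

$$
|(N(f),W_R^2f)|\lesssim\|f\|_{\mathcal Y}\,\|W_Rf\|^2 . \tag{4}
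$$

*In (4) we assume that $\hat f$ has compact support.*

**Proof.** Write

$$
\zeta=\xi-\eta,\qquad x=\langle\xi\rangle,\quad y=\langle\eta\rangle,\quad z=\langle\zeta\rangle .
$$

Each of $x,y,z$ is at most the sum of the other two.

*The symbol.* We have $\widehat{A(f)g}(\xi)=i\int\sigma(\zeta,\eta)\hat g(\eta)\,d\eta$, where

$$
\sigma(\zeta,\eta)=\big(\widehat{Vf}(\zeta)\cdot\eta\big)I-\big(\hat f(\zeta)\cdot\eta\big)v(\eta).
$$

This matrix has three properties:

$$
\sigma(\zeta,\eta)^*=\sigma(-\zeta,\eta), \tag{5}
$$

$$
|\sigma(\zeta,\eta)|\lesssim \frac{yz}{|\zeta|}\,|\hat f(\zeta)|, \tag{6}
$$

$$
|\sigma(\zeta,\xi)-\sigma(\zeta,\eta)|\lesssim z\,|\hat f(\zeta)|. \tag{7}
$$

Property (5) holds because $f$ and $Vf$ are real and $v$ is Hermitian. Property (6) follows from $|v(\xi)|\lesssim\langle\xi\rangle/|\xi|$.

For (7), note that $\widehat{Vf}(\zeta)\cdot\zeta=0$. It therefore suffices to show $|m_j(\xi)-m_j(\eta)|\lesssim z$ for $m_j(\xi)=\xi_jv(\xi)$. By (H), $|m_j(\xi)|\lesssim\langle\xi\rangle$, and $\nabla m_j$ is bounded outside the unit ball. If the segment $[\eta,\xi]$ misses that ball, use the mean value inequality. Otherwise $|\xi|,|\eta|\le z$, and the bound on $|m_j|$ suffices.

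*Proof of (2).* The function $z|\zeta|^{-1}|\hat f(\zeta)|$ has $L^2$ norm $\lesssim\|f\|$ outside the unit ball. Inside the ball it has $L^1$ norm $\lesssim\|f\|$, since $|\zeta|^{-1}\in L^2_{\rm loc}(\mathbb R^3)$. The function $y|\hat g(\eta)|$ has both $L^1$ and $L^2$ norm $\lesssim\|g\|_{H^s}$. Now (6) and Young's inequality give (2). They also show that the double integral below converges absolutely.

*Symmetrization.* Let $\rho$ be a real function with $\rho(\langle D\rangle)g\in L^2$. The number

$$
S=\big(A(f)g,\rho(\langle D\rangle)g\big)=i\iint\rho(x)\,\hat g(\xi)^*\sigma(\zeta,\eta)\,\hat g(\eta)\,d\xi\,d\eta
$$

is real. Take its complex conjugate, exchange $\xi$ and $\eta$, and use (5). Adding the result to $S$ gives

$$
2S=i\iint\hat g(\xi)^*K(\xi,\eta)\,\hat g(\eta)\,d\xi\,d\eta, \tag{8}
$$

where

$$
K(\xi,\eta)=\rho(x)\,\sigma(\zeta,\eta)-\rho(y)\,\sigma(\zeta,\xi). \tag{9}
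$$

*Proof of (3).* Take $\rho=1$. Then $|K|\lesssim z|\hat f(\zeta)|$ by (7), so Young's inequality gives $|(A(f)g,g)|\lesssim\|f\|_{\mathcal Y}\|g\|^2$. Apply this bound and (2), respectively, to the two terms of

$$
N(f)-N(g)=A(f)h+A(h)g,\qquad h=f-g. \tag{10}
$$

*Proof of (4).* Take $g=f$ and $\rho=w^2$ with $w=w_R$. We use only that, with $k=s+2$,

$$
w(r)/r\ \text{ is nondecreasing},\qquad w(r)/r^{k}\ \text{ is nonincreasing}. \tag{11}
$$

By (5), $K(\eta,\xi)=-K(\xi,\eta)^*$, so it suffices to estimate (8) over the region $y\le x$. There (11) gives

$$
0\le\rho(x)-\rho(y)\le\rho(x)\big(1-(y/x)^{2k}\big)\le 2k\,\rho(x)\frac{|\zeta|}{x},\qquad \rho(y)\le\rho(x)\frac yx .
$$

Hence, by (6) and (7),

$$
|K|\le\big(\rho(x)-\rho(y)\big)|\sigma(\zeta,\eta)|+\rho(y)\,|\sigma(\zeta,\eta)-\sigma(\zeta,\xi)|\lesssim w(x)^2\,\frac{yz}{x}\,|\hat f(\zeta)|. \tag{12}
$$

Since $x\le2\max(y,z)$, (11) also gives $w(x)/x\lesssim w(y)/y+w(z)/z$. Therefore

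$$
|S|\lesssim\iint w(x)\big(w(y)\,z+y\,w(z)\big)\,|\hat f(\xi)|\,|\hat f(\eta)|\,|\hat f(\zeta)|\,d\xi\,d\eta .
$$

In each term, put the two factors weighted by $w$ in $L^2$ and the third in $L^1$. Young's inequality gives (4). ∎

## 3. Proof of Theorem A

**Step 1: approximation.** Let $P_n$ be the Fourier projection onto $\{\langle\xi\rangle\le n\}$. By (2), $P_nN$ is a bounded quadratic map on the space of real divergence-free fields in $P_nL^2$. Picard's theorem gives a local solution of

$$
\partial_tB_n+P_nN(B_n)=0,\qquad B_n(0)=P_nB_0,
$$

which continues as long as it stays bounded. By (4),

$$
\frac{d}{dt}\|W_RB_n\|^2\le 2C\,\|B_n\|_{\mathcal Y}\,\|W_RB_n\|^2 . \tag{13}
$$

Take $R=1$ and use $\|B_n\|_{\mathcal Y}\lesssim\|B_n\|_{H^s}$. It follows that $B_n$ exists and satisfies $\|B_n\|_{H^s}\le2M$ on $[0,T]$, where $T=c/M$ and $c>0$ depends only on $s$ and $\gamma$.

In the rest of this section, constants implicit in $\lesssim$ may depend on $M$, but not on $n$ or $R$. For general $R$, (13) gives

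$$
\sup_{[0,T]}\|W_RB_n\|\lesssim\|W_RB_0\|. \tag{14}
$$

The right side tends to $0$ as $R\to\infty$, by dominated convergence.

**Step 2: existence.** Let $m\ge n$ and $h=B_m-B_n$. By (3) and (2),

$$
\frac12\frac d{dt}\|h\|^2=-\big(N(B_m)-N(B_n),h\big)-\big(N(B_n),(1-P_n)B_m\big)\lesssim\|h\|^2+n^{-s}.
$$

Since $\|h(0)\|\le Mn^{-s}$, Gronwall's lemma gives $\|h\|\lesssim n^{-s/2}$ on $[0,T]$. The inequality $r^s\le R^s+w_R(r)$ implies

$$
\|h\|_{H^s}\le R^s\|h\|+\|W_Rh\|. \tag{15}
$$

Together with (14), this yields

$$
\sup_{[0,T]}\|B_m-B_n\|_{H^s}\lesssim R^sn^{-s/2}+\|W_RB_0\| .
$$

Choosing first $R$ and then $n$ large shows that $(B_n)$ is Cauchy in $C([0,T];H^s)$. Let $B$ be its limit. By (2), $P_nN(B_n)\to N(B)$ in $C([0,T];L^2)$. Thus $B$ solves (1) with initial value $B_0$, and it inherits (14).

**Step 3: uniqueness and continuous dependence.** By (2), any solution in $C([0,T];H^s)$ belongs to $C^1([0,T];L^2)$. For two such solutions, (3) and Gronwall's lemma give

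$$
\|B(t)-\tilde B(t)\|\le e^{C't}\,\|B_0-\tilde B_0\|,
$$

where $C'$ depends only on their $H^s$ bounds. This proves uniqueness.

If both data have norm at most $M$, combine this estimate with (14), (15) and $\|W_R\tilde B_0\|\le\|W_RB_0\|+\|B_0-\tilde B_0\|_{H^s}$. We get

$$
\sup_{[0,T]}\|B-\tilde B\|_{H^s}\lesssim R^s\|B_0-\tilde B_0\|_{H^s}+\|W_RB_0\| .
$$

Let $\tilde B_0\to B_0$ and then $R\to\infty$. This proves (i).

**Step 4: the blow-up criterion.** Integrate (13) with $R=1$ and let $n\to\infty$. The solutions of Step 2 satisfy

$$
\|B(t)\|_{H^s}\le\|B_0\|_{H^s}\exp\Big(C\int_0^t\|B\|_{\mathcal Y}\,d\tau\Big), \tag{16}
$$

with $C$ independent of $M$. Any solution in $C([0,T_*);H^s)$ is bounded on $[0,t]$ for $t<T_*$. By uniqueness, it is a finite concatenation of solutions from Step 2 on that interval. So it too satisfies (16).

If $\int_0^{T_*}\|B\|_{\mathcal Y}\,dt<\infty$, then $B$ is bounded in $H^s$ by (16). If $B$ is bounded in $H^s$, then (i), applied at a time close to $T_*$, continues it past $T_*$. If $B$ continues past $T_*$, the integral is finite because $\|B\|_{\mathcal Y}\lesssim\|B\|_{H^s}$. The three conditions are therefore equivalent, which proves (ii). ∎

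## 4. Proof of Theorem B

The same kernel now loses $\delta=1-a\in(0,1]$ derivatives, and the dissipation absorbs this loss.

Keep the notation of Section 2 and put $\mu=\max(x,y,z)$. Now $|v(\xi)|=|\xi|^\delta$, and $m_j$ is $C^1$ with $|\nabla m_j(\xi)|\lesssim|\xi|^\delta$. So (5) still holds, and

$$
|\sigma(\zeta,\eta)|\lesssim\mu^\delta y\,|\hat f(\zeta)|,\qquad|\sigma(\zeta,\xi)-\sigma(\zeta,\eta)|\lesssim\mu^\delta z\,|\hat f(\zeta)| . \tag{17}
$$

In particular, (6) and (7) hold with an extra factor $\mu^\delta$. We claim that, for $f,g$ as in the Proposition and $h=f-g$,

$$
\|A(f)g\|\lesssim\|f\|_{H^s}\|g\|_{H^s}, \tag{2'}
$$

$$
|(N(f)-N(g),h)|\lesssim(\|f\|_{H^s}+\|g\|_{H^s})\,\|h\|_{H^{\delta/2}}^2, \tag{3'}
$$

$$
|(N(f),W_R^2f)|\lesssim\|f\|_{\mathcal Y}\,\|W_Rf\|_{H^{\delta/2}}^2 . \tag{4'}
$$

*Proof of (2′).* Since $\mu^\delta\le yz$, (17) and Young's inequality give $\|A(f)g\|\lesssim\|f\|_{\mathcal Y}\|g\|_{H^2}$. They also give the absolute convergence needed for (8).

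*Proof of (4′).* When $y\le x$ we have $\mu\le2x$. So the final bound in (12) holds with $w$ replaced by $r^{\delta/2}w_R(r)$. This weight also satisfies (11), and the rest of the proof of (4) applies to it.

*Proof of (3′).* Put

$$
J(f)=\iint\mu^\delta z\,|\hat f(\zeta)|\,|\hat h(\xi)|\,|\hat h(\eta)|\,d\xi\,d\eta .
$$

Identity (8) with $\rho=1$ and the second bound in (17) give $|(A(f)h,h)|\lesssim J(f)$. The first bound in (17) gives $|(A(h)g,h)|\lesssim J(g)$, after exchanging $\eta$ and $\zeta$. By (10), it remains to estimate $J$.

By symmetry we may restrict to $y\le x$. There $\mu\le2x$ and $\mu\le2\max(y,z)$. Since $\delta/2\le s-1$,

$$
\mu^\delta z\lesssim(xy)^{\delta/2}\,z\max(1,z/y)^{\delta/2}\le(xy)^{\delta/2}\big(z+z^sy^{1-s}\big).
$$

With $F=\langle\cdot\rangle^{\delta/2}|\hat h|$, Young's inequality and Cauchy–Schwarz yield

$$
J(f)\lesssim\|f\|_{\mathcal Y}\|F\|^2+\|f\|_{H^s}\|F\|\,\|\langle\cdot\rangle^{1-s}F\|_{L^1}\lesssim\|f\|_{H^s}\|F\|^2 .
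$$

This proves (3′).

*Absorbing the loss.* Recall that $\theta=b/(b-\delta)>1$. For every $L\ge0$,

$$
L\langle\xi\rangle^\delta-|\xi|^b\le L+L^\theta .
$$

Indeed, $\langle\xi\rangle^\delta\le1+|\xi|^\delta$, and $L|\xi|^\delta$ is at most $|\xi|^b$ if $|\xi|^{b-\delta}\ge L$ and at most $L^\theta$ otherwise. Thus (3′) and (4′) imply

$$
|(N(f)-N(g),h)|\le\|\Lambda^{b/2}h\|^2+C'\|h\|^2, \tag{18}
$$

$$
|(N(f),W_R^2f)|\le\|\Lambda^{b/2}W_Rf\|^2+C\big(\|f\|_{\mathcal Y}+\|f\|_{\mathcal Y}^\theta\big)\|W_Rf\|^2, \tag{19}
$$

where $C'$ depends only on the $H^s$ bounds of $f$ and $g$.

*Conclusion.* Apply Steps 1–4 to

$$
\partial_tB_n+\Lambda^bB_n+P_nN(B_n)=0,\qquad B_n(0)=P_nB_0,
$$

using (2′), (18) and (19) in place of (2), (3) and (4). Those steps used (2) only through its consequence (2′). In each energy identity, the dissipation cancels the first term on the right of (18) or (19). Hence (13) and (16) hold with $\|\cdot\|_{\mathcal Y}+\|\cdot\|_{\mathcal Y}^\theta$ in place of $\|\cdot\|_{\mathcal Y}$, and we may take $T=c/(M+M^\theta)$. In Step 2, the new term $\Lambda^bB_n$ converges to $\Lambda^bB$ in $C([0,T];H^{s-b})$.

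Only the energy identity in Step 3 needs a further justification, because $\Lambda^bB$ need not lie in $L^2$. For $h=B-\tilde B$, apply $P_n$ to the equation for $h$, pair with $P_nh$ and integrate in time. Since $N(B)-N(\tilde B)\in C([0,T];L^2)$, we may let $n\to\infty$, using monotone convergence for the dissipative term. This gives

$$
\|h(t)\|^2+2\int_0^t\|\Lambda^{b/2}h\|^2\,d\tau=\|h(0)\|^2-2\int_0^t\big(N(B)-N(\tilde B),h\big)\,d\tau ,
$$

with all terms finite. Now (18) and Gronwall's lemma apply as before.

Finally, on a bounded time interval, $\|B\|_{\mathcal Y}+\|B\|_{\mathcal Y}^\theta$ is integrable exactly when $\|B\|_{\mathcal Y}^\theta$ is. Step 4 therefore gives the stated criterion. ∎
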